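\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stronger counterexamples to the topological Tverberg conjecture\\ without the Whitney trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r$ not be a prime power, and let $N=(d+1)r-r\big\lceil\frac{d+2}{r+1}\big\rceil-2$.
Avvakumov, Karasev and Skopenkov proved that {\it the $N$-simplex has a continuous map to $\R^d$ under which no $r$ pairwise disjoint faces have a common image point}.
Their proof rests on the metastable Mabillard--Wagner theorem, that is, on an $r$-fold Whitney trick for intersections of positive dimension.
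We give a short proof which uses only textbook topology.
Of the $d$ coordinates of our map, $d-3$ are generic affine functions, one is the distance to a skeleton, and two are constructed simplex by simplex from an equivariant map.
The same proof allows $d+2$ to be replaced by $d+1$ in the formula for $N$.
So it also yields the known counterexample in dimension $2r+1$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{s:intro}

Let $\Delta_N$ be a simplex of dimension $N$.
A {\bf complex} is a union of closed faces of a simplex; it is a {\it $k$-complex} if these faces have dimension at most $k$.
All maps are continuous, and $r\ge2$, $d\ge1$, $k\ge0$ are integers.
An {\bf almost $r$-embedding} of a complex $K$ is a map $K\to\R^d$ under which the images of $r$ pairwise disjoint faces never have a common point.

The topological Tverberg conjecture asserted that $\Delta_{(d+1)(r-1)}$ has no almost $r$-embedding in $\R^d$.
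It fails for large $d$ when $r$ is not a prime power.
This follows from the work of \"Ozaydin, Gromov, Mabillard--Wagner and Blagojevi\'c--Frick--Ziegler \cite{Oz,Gr10,MW15,Fr15,BFZ}; see the survey \cite{Sk16}.
The main theorem of \cite{AKS} shows that for large $d$ it fails by a wide margin.

\medskip\noindent
{\bf Theorem \ref{t:main}'} (Avvakumov--Karasev--Skopenkov).
{\it Let $r$ not be a prime power. Then the simplex of dimension $(d+1)r-r\Big\lceil\dfrac{d+2}{r+1}\Big\rceil-2$ has an almost $r$-embedding in $\R^d$.}

\medskip
The aim of this note is a simple and self-contained proof of this theorem.
What we prove is slightly more; Theorem \ref{t:main}' follows by restriction to a face.

\begin{theorem}\label{t:main}
Let $r$ not be a prime power, and let
$$N=(d+1)r-r\Big\lceil\frac{d+1}{r+1}\Big\rceil-2.$$
Then $\Delta_N$ has an almost $r$-embedding in $\R^d$.
\end{theorem}

As in \cite{AKS}, this is a consequence of a result on arbitrary complexes.

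\begin{theorem}\label{t:any}
Let $r$ not be a prime power, and let $rd\ge(r+1)k+2$.
Then every $k$-complex has an almost $r$-embedding in $\R^d$.
\end{theorem}

For $rd\ge(r+1)k+3$ this is \cite[Theorem 1.4]{AKS}.

\begin{remark}[idea of the proof]\label{r:idea}
Map a $k$-complex $K$ to $\R^{d-2}$ by a generic affine map $g$.
We do not remove the $r$-fold points of $g$.
We separate them by one more function $h\colon K\to\C$.
Let $X$ be the space of $r$-tuples of points which lie in pairwise disjoint faces and have the same $g$-image.
Since $r$ is not a prime power, there is a map $\Phi\colon X\to\C^r$ which commutes with permutations and misses the diagonal (\S\ref{s:equi}).
We would like to put
$$h(x_i):=\Phi_i(x_1,\ldots,x_r).$$
This is unambiguous unless the fiber of $g$ through $x_1,\ldots,x_r$ contains a further point.
Such fibers form a family of dimension at most $(r+1)k-r(d-2)\le2r-2$.
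In these dimensions the ambiguity can be removed by a homotopy of $\Phi$, thanks to an elementary property of arrangements of complex subspaces (\S\ref{s:lift}).
\end{remark}

\begin{remark}[related work]\label{r:related}
(a) The proof in \cite{AKS} uses the metastable Mabillard--Wagner theorem \cite{MW16,Sk17}.
For $rd\ge(r+1)k+3$, that theorem turns an equivariant map of the $r$-fold deleted product into an almost $r$-embedding.
Its proof in \cite{Sk17} involves Smale--Hirsch theory, surgery of intersections, the Pontryagin--Thom construction and engulfing.
As far as I know, all earlier counterexamples to the topological Tverberg conjecture depend on some $r$-fold Whitney trick; see \cite[\S1]{BFS} for a recent account.
Here the place of the Mabillard--Wagner theorem is taken by the Lifting Theorem \ref{t:lift}, which is proved in about a page.

(b) Two ingredients are shared with \cite{AKS}, and we prove both.
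One is the Constraint Lemma \ref{l:constraint}, with its usual proof.
The other is Theorem \ref{t:equi} on equivariant maps, which is \cite[Theorem 2.2]{AKS} and extends a result of \"Ozaydin \cite{Oz}.
For this theorem we keep the plan of \cite{AK19,AKS}, but replace the homotopies of \cite[Proposition 3.3]{AKS} by one formula.

(c) Lifting a given map to an {\it embedding} by adding coordinates is a classical subject.
The closest result to Theorem \ref{t:lift} that I know is Melikhov's criterion \cite[Theorem 1]{Me17}, stated in terms of an equivariant map from the double point set to a sphere.
The formula in Remark \ref{r:idea} is the $r$-fold version of an observation in \cite[\S1]{Me17} on immersions without triple points.
No result of \cite{Me17} is used below.

(d) The bounds in Theorems \ref{t:main} and \ref{t:main}' differ exactly when $r+1$ divides $d+1$.
For $d=2r+1$ Theorem \ref{t:main} gives $N=(d+1)(r-1)$; for example, it gives an almost $6$-embedding $\Delta_{70}\to\R^{13}$.
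This counterexample was obtained in \cite{AMSW} by a separate Whitney trick in codimension 2.
\end{remark}

We use without proof only standard facts: a PL map of compact polyhedra is simplicial for suitable subdivisions \cite[Chapter 2]{RS72}; transversality, the integral formula for the degree, and the Hopf theorem that a degree zero self-map of a sphere is null-homotopic \cite{GP74}; homotopy extension and the elementary properties of homotopy groups \cite{Ha02}.

\section{Deduction of Theorems \ref{t:main} and \ref{t:any} from Theorems \ref{t:equi} and \ref{t:lift}}\label{s:ded}

The following lemma and its proof belong to Gromov \cite{Gr10} and Blagojevi\'c--Frick--Ziegler \cite{BFZ14,Fr15}.

\begin{lemma}[Constraint]\label{l:constraint}
Let $N=(k+2)r-2$.
If the $k$-skeleton $K$ of $\Delta_N$ has an almost $r$-embedding in $\R^{d-1}$, then $\Delta_N$ has one in $\R^d$.
\end{lemma}

\begin{proof}
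Extend the given map to a map $f\colon\Delta_N\to\R^{d-1}$.
Suppose that the map $x\mapsto(f(x),\dist(x,K))$ takes the same value at points $x_1,\ldots,x_r$ of pairwise disjoint faces.
There are fewer than $(k+2)r$ vertices, so one of these faces lies in $K$.
Hence $\dist(x_i,K)=0$ for one $i$, and so for all $i$.
Then the smallest faces containing $x_1,\ldots,x_r$ are pairwise disjoint faces of $K$ whose $f$-images have a common point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Theorem \ref{t:any}]
For $d=1$ the simplex has $r-1$ vertices, so any map will do.
For $d\ge2$ put $k=d-1-\big\lceil\frac{d+1}{r+1}\big\rceil\ge0$.
Then
$$N=(k+2)r-2\qquad\text{and}\qquad (r+1)k\le(r+1)(d-1)-(d+1)=r(d-1)-2.$$
So Theorem \ref{t:any} provides the hypothesis of Lemma \ref{l:constraint}.
\end{proof}

Let $K$ be a complex.
Call a map $g\colon K\to\R^m$ {\it nondegenerate} if it is affine and injective on every face.
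For such a map put
$$X_g:=\{(x_1,\ldots,x_r)\in K^r\ :\ x_1,\ldots,x_r\text{ lie in pairwise disjoint faces},\ g(x_1)=\ldots=g(x_r)\}.$$
We say that the tuple $(x_1,\ldots,x_r)\in X_g$ lies {\it over} the point $g(x_1)$.
A point $y\in\R^m$ is {\bf crowded} if some tuple of $X_g$ lies over $y$, and $|g^{-1}(y)|>r$.
We say that a subset of $\R^m$ has {\it dimension at most $j$} if it contains no simplex of dimension greater than $j$.

\begin{lemma}[General Position]\label{l:gp}
For every $k$-complex $K$ and every $m\ge k$ there is a nondegenerate map $g\colon K\to\R^m$ such that

(a) $X_g=\emptyset$ if $rk<(r-1)m$;

(b) the set of crowded points has dimension at most $(r+1)k-rm$.
\end{lemma}

\begin{proof}
Let $A$ be the vector space of affine maps from the simplex containing $K$ to $\R^m$.
Take $q\in\{r-1,r\}$ and faces $\sigma_0,\ldots,\sigma_q$ of $K$, not necessarily distinct.
Let $U$ be the open subset of $\Int\sigma_0\times\ldots\times\Int\sigma_q$ formed by affinely independent tuples (interiors are relative).
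An affine map can take arbitrary values at affinely independent points.
Hence
$$A\times U\to(\R^m)^q,\qquad (g,x)\mapsto\big(g(x_i)-g(x_0)\big)_{i=1}^q$$
is a submersion.
By the transversality theorem, for almost every $g\in A$ the set
$$Z=\{x\in U\ :\ g(x_0)=\ldots=g(x_q)\}$$
is a manifold of dimension at most $(q+1)k-qm$, and is empty if this number is negative.
Since $m\ge k$, almost every $g\in A$ is nondegenerate on $K$.
Fix $g$ having these properties for all the finitely many choices of $q,\sigma_0,\ldots,\sigma_q$.

Points of pairwise disjoint faces are affinely independent, so the case $q=r-1$ gives (a).

For (b), let $(x_1,\ldots,x_r)\in X_g$ lie over a crowded point $y$, and let $x_0$ be a further point of $g^{-1}(y)$.
Suppose that $x_0$ is an affine combination of $x_1,\ldots,x_r$.
Then at least two of them, say $x_1$ and $x_2$, have nonzero coefficients.
The barycentric coordinates of $x_1,\ldots,x_r$ have disjoint supports, so a face of $K$ containing $x_0$ contains both $x_1$ and $x_2$.
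This is impossible, because $g$ is injective on that face.
Thus $x_0,\ldots,x_r$ are affinely independent.
So the crowded points are covered by the images of the manifolds $Z$ with $q=r$ under the smooth map $x\mapsto g(x_0)$.
This gives (b).
\end{proof}

{\it Sheets, and a triangulation of $X_g$.}
Let $g$ be nondegenerate.
Subdivide $K$ and triangulate $g(K)$ so that $g$ becomes simplicial.
(By `faces of $K$' we still mean the original faces.)
Let $\tau$ be a simplex of $g(K)$.
Every simplex of the subdivision with image $\tau$ is mapped onto $\tau$ homeomorphically.
Call the inverse map $s\colon\tau\to K$ a {\bf sheet} over $\tau$.
Then $g^{-1}(\Int\tau)$ is the disjoint union of the sets $s(\Int\tau)$.
Each of these sets lies in the interior of one face of $K$, the {\it carrier} of $s$.
Hence $X_g$ is triangulated by the simplices
$$\{(s_1(y),\ldots,s_r(y))\ :\ y\in\tau\},$$
where $\tau$ is a simplex of $g(K)$, and $s_1,\ldots,s_r$ are sheets over $\tau$ with pairwise disjoint carriers.

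\smallskip
The symmetric group $\Sigma_r$ acts on $X_g$ and on $\C^r$ by permuting the coordinates; `equivariant' always refers to this group.
The action on $X_g$ is free and simplicial.
Let $\delta:=\{(z,\ldots,z):z\in\C\}\subset\C^r$.

\begin{theorem}[Avvakumov--Karasev--Skopenkov]\label{t:equi}
Let $r$ not be a prime power.
Then every complex $X$ with a free simplicial action of $\Sigma_r$ has an equivariant map to $\C^r-\delta$.
\end{theorem}

\begin{theorem}[Lifting]\label{t:lift}
Let $r\ge3$, and let $g\colon K\to\R^m$ be a nondegenerate map whose set of crowded points has dimension at most $2r-2$.
If there is an equivariant map $X_g\to\C^r-\delta$, then there is a map $h\colon K\to\C$ such that $(g,h)\colon K\to\R^m\times\C$ is an almost $r$-embedding.
\end{theorem}

These two theorems are proved in \S\ref{s:equi} and \S\ref{s:lift}, independently of each other.

\begin{proof}[Proof of Theorem \ref{t:any} assuming Theorems \ref{t:equi} and \ref{t:lift}]
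The hypotheses imply that $r\ge6$ and $d>k$.
If $d=k+1$, then $(r-1)d\ge(r+1)k+2-d>rk$, so Lemma \ref{l:gp}(a) for $m=d$ gives an almost $r$-embedding.
If $d\ge k+2$, take $g$ from Lemma \ref{l:gp} for $m=d-2$.
Its set of crowded points has dimension at most $(r+1)k-r(d-2)\le2r-2$.
Apply Theorem \ref{t:equi} to $X_g$, and then Theorem \ref{t:lift} to $g$.
\end{proof}

\section{Proof of Theorem \ref{t:equi}}\label{s:equi}

Let $S$ be the unit sphere of the subspace $\{z\in\C^r:z_1+\ldots+z_r=0\}$.
Then $S\subset\C^r-\delta$, the group $\Sigma_r$ acts on $S$ by isometries, and the dimension $n:=2r-3$ of $S$ is odd.

\begin{lemma}\label{l:zero}
Let $r$ not be a prime power. Then some equivariant map $\psi\colon S\to S$ has degree zero.
\end{lemma}

This is \cite[Lemma 3.2]{AKS}.
As in \cite{AK19,AKS}, we change the identity map near orbits of size $\binom rj$.
We do so by a local version of the classical self-maps of an odd-dimensional sphere which multiply the distance from a pole by an integer.
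This changes the degree by any multiple of $\binom rj$, of either sign, in one step.

\begin{proof}
Given a prime $p$, write $r=p^bq$ with $p\nmid q$.
Then $p^b<r$.
Modulo $p$ we have $(1+t)^r\equiv(1+t^{p^b})^q$, so $\binom r{p^b}\equiv q\not\equiv0$.
Thus no prime divides all of $\binom r1,\ldots,\binom r{r-1}$, and there are integers $a_j$ with
$$\sum_{j=1}^{r-1}a_j\binom rj=1.$$
Let $C_j\subset S$ consist of the $\binom rj$ vectors obtained by normalizing those with $j$ coordinates equal to $r-j$ and the other coordinates equal to $-j$.
The sets $C_1,\ldots,C_{r-1}$ are distinct orbits.
Take $\varepsilon>0$ so small that the closed spherical caps $B_c$ of radius $\varepsilon$ centered at their points $c$ are pairwise disjoint.
Take a smooth function $\beta\colon[0,\varepsilon]\to\R$ equal to $1$ near $0$, and to $0$ near $\varepsilon$.

Let $\psi$ be the identity outside the caps.
On the cap $B_c$ with $c\in C_j$ put
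$$\psi(c\cos t+v\sin t):=c\cos\lambda(t)+v\sin\lambda(t),\qquad\text{where}\quad\lambda(t):=t+\pi a_j\beta(t).$$
Here $t\in[0,\varepsilon]$, and $v\in S$ is orthogonal to $c$ for the real inner product.
We have $\psi(x)=(-1)^{a_j}x$ near $c$, and $\psi(x)=x$ near $\partial B_c$.
So $\psi$ is well defined and smooth.
It is equivariant, because $\Sigma_r$ acts by linear isometries and $\lambda$ depends only on the orbit of $c$.

Let $\omega$ be the volume form of $S$, normalized by $\int_S\omega=1$.
Its pullback under the map $(t,v)\mapsto c\cos t+v\sin t$, $t\in\R$, is $w(t)\,dt\wedge\eta$.
Here $\eta$ is the normalized volume form of the sphere of vectors $v$, and $w(t)$ is the multiple of $\sin^{n-1}t$ for which $\int_0^\pi w=1$.
Since $n-1$ is even, $w$ has period $\pi$.
Hence for $c\in C_j$
$$\int_{B_c}(\psi^*\omega-\omega)=\int_{\lambda(0)}^{\lambda(\varepsilon)}w-\int_0^\varepsilon w=-\int_0^{\pi a_j}w=-a_j.$$
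Summing over all the caps, we obtain $\deg\psi=\int_S\psi^*\omega=1-\sum_ja_j\binom rj=0$.
\end{proof}

The remaining step is known; cf.\ \cite[Lemma 3.9]{Ba93} and \cite[\S5]{AK19}.

\begin{proof}[Proof of Theorem \ref{t:equi}]
The group permutes the simplices of $X$ freely.
So the $0$-skeleton of $X$ has an equivariant map to $S$.
Let $\Phi$ be an equivariant map of the $(j-1)$-skeleton to $S$.
By the Hopf theorem $\psi$ is null-homotopic.
So the equivariant map $\psi\circ\Phi$ is null-homotopic on the boundary of every $j$-simplex.
Extend it over one $j$-simplex of each orbit, and over the others by equivariance.
By induction on $j$ we obtain an equivariant map $X\to S\subset\C^r-\delta$.
\end{proof}

\section{Proof of the Lifting Theorem \ref{t:lift}}\label{s:lift}

Let $F$ be a finite set, and $E$ a family of $r$-element subsets of $F$.
For $e\in E$ let $P_e$ be the space of nonconstant functions $e\to\C$.
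Put
$$M:=\{z\in\C^F\ :\ z|_e\text{ is nonconstant for each }e\in E\},\qquad P:=\prod_{e\in E}P_e,$$
and define $\rho\colon M\to P$ by $\rho(z):=(z|_e)_{e\in E}$.
A point of $P$ is a collection of functions which need not agree on the overlaps of their domains.
The next lemma says that in a family with at most $2r-2$ parameters they can be made to agree.

\begin{lemma}\label{l:arr}
Let $r\ge3$, and let $\tau$ be a simplex of dimension at most $2r-2$.
Let $u\colon\partial\tau\to M$ and $\varphi\colon\tau\to P$ be maps such that $\rho\circ u=\varphi|_{\partial\tau}$.
Then $u$ has an extension $\bar u\colon\tau\to M$ such that $\rho\circ\bar u$ is homotopic to $\varphi$ relative to $\partial\tau$.
\end{lemma}

\begin{proof}
Put $n=2r-3\ge3$.
We first show that {\it $\rho_*\colon\pi_j(M)\to\pi_j(P)$ is surjective for all $j$, and injective for $j\le n$.}

The space $M$ is the complement in $\C^F$ of the complex subspaces $V_e:=\{z:z|_e\text{ is constant}\}$, $e\in E$.
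They are distinct and have real codimension $n+1$.
So $M$ is $(n-1)$-connected by general position.
Each $P_e$ is homotopy equivalent to $S^n$.
In particular, $M$ and $P$ are simply connected, and we may ignore base points.

Take a small $(n+1)$-disk which crosses $V_e$ transversally at its center and misses the other subspaces.
Let $\mu_e\colon S^n\to M$ be its boundary.
The possible centers form the complement in $V_e$ of finitely many proper {\it complex} subspaces, which is nonempty and connected.
Hence the class $[\mu_e]\in\pi_n(M)$ is independent of the disk, up to sign.

The $e$-th component of $\rho\circ\mu_e$ is a homotopy equivalence $S^n\to P_e$.
The other components extend over the disk, and so are null-homotopic.
Therefore the image of $\rho_*$ contains every summand of $\pi_j(P)=\bigoplus_e\pi_j(P_e)$, which proves surjectivity.
We also see that the classes $\rho_*[\mu_e]$ form a basis of $\pi_n(P)\cong\Z^E$.

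Any smooth map $S^n\to M$ extends to a map $D^{n+1}\to\C^F$ which is transverse to all the $V_e$ and misses their pairwise intersections.
Only finitely many points of $D^{n+1}$ go to $\bigcup_eV_e$.
Deleting small balls around them, we see that the class of the given map is a sum of classes $\pm[\mu_e]$.
Thus the $[\mu_e]$ generate $\pi_n(M)$.
Their images are linearly independent, so $\rho_*$ is injective for $j=n$.
For $j<n$ we have $\pi_j(M)=0$.

Now let $j=\dim\tau\le n+1$.
For $j=0$ the lemma holds because $M$ is nonempty and $P$ is path connected.
For $j>0$ the map $\rho\circ u$ is null-homotopic, so by injectivity on $\pi_{j-1}$ the map $u$ has an extension $\bar u\colon\tau\to M$.
The maps $\rho\circ\bar u$ and $\varphi$ agree on $\partial\tau$, so together they define an element of $\pi_j(P)$.
By surjectivity we can make this element zero by adding to $\bar u$, inside $\tau$, a suitable element of $\pi_j(M)$.
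Then $\rho\circ\bar u$ is homotopic to $\varphi$ relative to $\partial\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lift}]
We use the triangulations of $g(K)$ and $X_g$ from \S\ref{s:ded}.
Go through the simplices of $g(K)$ in order of nondecreasing dimension, and let $L$ be the union of those already treated.
We construct by induction a map $h\colon g^{-1}(L)\to\C$ and an equivariant map $\Phi\colon X_g\to\C^r-\delta$ such that
$$\Phi(x_1,\ldots,x_r)=(h(x_1),\ldots,h(x_r))\quad\text{for all tuples of $X_g$ lying over $L$.}\eqno(*)$$
For $L=\emptyset$ take the given equivariant map.
For $L=g(K)$ condition $(*)$ shows that $h$ is nonconstant on every tuple of $X_g$, which means that $(g,h)$ is an almost $r$-embedding.

Let $\tau$ be the next simplex, so that $\tau\cap L=\partial\tau$.
Let $F$ be the set of sheets over $\tau$.
Let $E$ be the family of all sets of $r$ sheets with pairwise disjoint carriers.
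Define $u\colon\partial\tau\to\C^F$ and $\varphi=(\varphi_e)_{e\in E}\colon\tau\to P$ by
$$u(y)(s):=h(s(y)),\qquad \varphi_e(y)(s_i):=\Phi_i(s_1(y),\ldots,s_r(y))\quad\text{for}\quad e=\{s_1,\ldots,s_r\}.$$
Since $\Phi$ is equivariant, $\varphi_e$ does not depend on the ordering of $e$.
By $(*)$, the map $u$ takes values in $M$, and $\rho\circ u=\varphi|_{\partial\tau}$.

There is an extension $\bar u\colon\tau\to M$ of $u$ such that $\rho\circ\bar u$ is homotopic to $\varphi$ relative to $\partial\tau$.
Indeed,

$\bullet$ if $E=\emptyset$, then $M=\C^F$ and $P$ is a point, so any extension will do;

$\bullet$ if $E=\{F\}$, then $\rho$ is the identity map, so we take $\bar u=\varphi$;

$\bullet$ otherwise all points of $\Int\tau$ are crowded, so $\dim\tau\le2r-2$ and Lemma \ref{l:arr} applies.

Extend $h$ to $g^{-1}(L\cup\tau)$ by
$$h(s(y)):=\bar u(y)(s)\quad\text{for}\quad y\in\tau,\ s\in F.$$
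The sets $s(\Int\tau)$ are pairwise disjoint, and for $y\in\partial\tau$ the formula gives the old values.
So the extension is well defined and continuous.

By the formula defining $\varphi$, the homotopy from $\varphi$ to $\rho\circ\bar u$ gives an equivariant homotopy of $\Phi$, with values in $\C^r-\delta$, on the subcomplex of $X_g$ lying over $L\cup\tau$.
This homotopy is stationary over $L$, and ends at the map $(x_1,\ldots,x_r)\mapsto(h(x_1),\ldots,h(x_r))$.
Extend it to an equivariant homotopy of $\Phi$ on all of $X_g$.
(The action is free, so it suffices to apply homotopy extension to one simplex of each remaining orbit, in order of dimension.)
The final map of this homotopy satisfies $(*)$ for $L\cup\tau$.
This completes the inductive step.
\end{proof}

\begin{thebibliography}{AMSW}

\item[]{\it A star indicates a book or a survey.}

\bibitem[AK19]{AK19} S. Avvakumov, R. Karasev. Envy-free division using mapping degree. Mathematika 67 (2021); arXiv:1907.11183.

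\bibitem[AKS]{AKS} S. Avvakumov, R. Karasev, A. Skopenkov. Stronger counterexamples to the topological Tverberg conjecture. Combinatorica 43 (2023); arXiv:1908.08731.

\bibitem[AMSW]{AMSW} S. Avvakumov, I. Mabillard, A. Skopenkov, U. Wagner. Eliminating higher-multiplicity intersections, III. Codimension 2. Israel J. Math. 245 (2021); arXiv:1511.03501.

\bibitem[Ba93]{Ba93} * T. Bartsch. Topological Methods for Variational Problems with Symmetries. Lecture Notes in Math. 1560, Springer, 1993.

\bibitem[BFS]{BFS} P. V. M. Blagojevi\'c, F. Frick, N. Sadovek. The Admissible-Prescribable conjecture. arXiv:2612.02152.

\bibitem[BFZ14]{BFZ14} P. V. M. Blagojevi\'c, F. Frick, G. M. Ziegler. Tverberg plus constraints. Bull. London Math. Soc. 46 (2014).

\bibitem[BFZ]{BFZ} P. V. M. Blagojevi\'c, F. Frick, G. M. Ziegler. Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints. J. Eur. Math. Soc. 21 (2019); arXiv:1510.07984.

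\bibitem[Fr15]{Fr15} F. Frick. Counterexamples to the topological Tverberg conjecture. arXiv:1502.00947.

\bibitem[Gr10]{Gr10} M. Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. Geom. Funct. Anal. 20 (2010).

\bibitem[GP74]{GP74} * V. Guillemin, A. Pollack. Differential Topology. Prentice-Hall, 1974.

\bibitem[Ha02]{Ha02} * A. Hatcher. Algebraic Topology. Cambridge University Press, 2002.

\bibitem[MW15]{MW15} I. Mabillard, U. Wagner. Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems. arXiv:1508.02349.

\bibitem[MW16]{MW16} I. Mabillard, U. Wagner. Eliminating higher-multiplicity intersections, II. The deleted product criterion in the $r$-metastable range. arXiv:1601.00876.

\bibitem[Me17]{Me17} S. A. Melikhov. Lifting generic maps to embeddings. The double point obstruction. arXiv:1711.03518.

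\bibitem[Oz]{Oz} M. \"Ozaydin. Equivariant maps for the symmetric group. Unpublished preprint, 1987.

\bibitem[RS72]{RS72} * C. P. Rourke, B. J. Sanderson. Introduction to Piecewise-Linear Topology. Springer, 1972.

\bibitem[Sk16]{Sk16} * A. Skopenkov. A user's guide to the topological Tverberg conjecture. Russian Math. Surveys 73 (2018); arXiv:1605.05141.

\bibitem[Sk17]{Sk17} A. Skopenkov. Eliminating higher-multiplicity intersections in the metastable dimension range. arXiv:1704.00143.

\end{thebibliography}

\end{document}
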